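# Nonabelian cocycles are Maurer–Cartan elements: a proof by naturality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiorenza, Manetti and Martinengo proved that the descent groupoid of a semicosimplicial Lie algebra is isomorphic to the Maurer–Cartan groupoid of its cochain complex, equipped with the $L_\infty$-structure transferred along Dupont's contraction. We give a short, self-contained proof. It uses no descent theorem, no homotopy invariance theorem and no computation of higher brackets. It applies to every functorial $L_\infty$-structure that extends the differential and the Lie bracket in degree zero.

## 1. Introduction

### 1.1 Conventions

Let $\mathbb K$ be a field of characteristic zero. Let $A$ be a local Artin $\mathbb K$-algebra with residue field $\mathbb K$ and maximal ideal $\mathfrak m$.

An $L_\infty$-algebra $L$ has graded antisymmetric brackets $\ell_n$ of degree $2-n$, with the sign conventions of [G]. A linear map of degree zero is *strict* if it commutes with all brackets. We call $L$ *nilpotent* if it has a finite filtration by graded subspaces $L=F^1\supset F^2\supset\dots\supset F^N=0$ with $\ell_n(F^{r_1},\dots,F^{r_n})\subset F^{r_1+\dots+r_n}$. For any $L$, the powers of $\mathfrak m$ make $L\otimes\mathfrak m$ nilpotent.

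Let $\Omega_k$ be the algebra of polynomial forms on the $k$-simplex, which has vertices $v_0,\dots,v_k$ and barycentric coordinates $t_0,\dots,t_k$. On the interval we write $t=t_1$. For nilpotent $L$, extend the $\ell_n$ to $\Omega_k\otimes L$ by graded $\Omega_k$-multilinearity. An element $z\in\Omega_k\otimes L$ of degree one has *curvature*
$$R(z)=dz+\sum_{n\ge1}\frac1{n!}\,\ell_n(z,\dots,z).$$
The $L_\infty$ relations, evaluated on $(z,\dots,z)$ and summed, give the Bianchi identity
$$dR(z)+\sum_{n\ge0}\frac1{n!}\,\ell_{n+1}(z,\dots,z,R(z))=0. \tag{1}$$

The sets $\mathrm{MC}_k(L)=\{z: R(z)=0\}$ form a simplicial set $\mathrm{MC}_\bullet(L)$, written $\mathrm{MC}_\infty$ in [FMM]. Its vertices form the Maurer–Cartan set $\mathrm{MC}(L)\subset L^1$. Its fundamental groupoid $\pi_{\le1}\mathrm{MC}_\bullet(L)$ has the vertices as objects and is generated by the edges. The relations are that constant edges are identities and that $\gamma_{02}=\gamma_{12}\circ\gamma_{01}$ for the edges of each 2-simplex.

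A *semicosimplicial Lie algebra* $\mathfrak g$ consists of Lie algebras $\mathfrak g_p$ for $p\ge0$ and homomorphisms $f_*:\mathfrak g_p\to\mathfrak g_q$, functorial in the increasing injections $f:[p]\to[q]$. Here $[p]=\{0,\dots,p\}$. Write $\partial_i$ for the coface map that omits $i$. The cochain complex $C(\mathfrak g)$ has $\mathfrak g_p$ in degree $p$ and differential $\delta=\sum_i(-1)^i\partial_i$.

The *descent groupoid* $\operatorname{holim}\mathrm{Del}(\mathfrak g)(A)$ has as objects the $x\in\mathfrak g_1\otimes\mathfrak m$ with
$$e^{\partial_0x}e^{-\partial_1x}e^{\partial_2x}=1. \tag{2}$$
Its morphisms $x\to x'$ are the $e^a\in\exp(\mathfrak g_0\otimes\mathfrak m)$ with
$$e^{x'}=e^{\partial_1a}\,e^x\,e^{-\partial_0a}, \tag{3}$$
composed by the group law.

### 1.2 The theorem and its earlier proofs

Homotopy transfer from the Thom–Whitney algebra makes $C(\mathfrak g)$ an $L_\infty$-algebra $\widetilde{\mathrm{Tot}}(\mathfrak g)$. We recall the definition in Section 2.

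**Theorem A** ([FMM, Theorem 4.1 and the Corollary in the Appendix]). *There is an isomorphism of groupoids*
$$\pi_{\le1}\mathrm{MC}_\bullet\bigl(\widetilde{\mathrm{Tot}}(\mathfrak g)\otimes\mathfrak m\bigr)\;\cong\;\operatorname{holim}\mathrm{Del}(\mathfrak g)(A),$$
*natural in $\mathfrak g$ and $A$. The two sets of objects are the same subset of $\mathfrak g_1\otimes\mathfrak m$, and the isomorphism is the identity on it.*

The proof in [FMM] combines Hinich's descent theorem [H], his comparison of $\mathrm{MC}_\bullet$ with the Deligne groupoid, the invariance of $\mathrm{MC}_\bullet$ under $L_\infty$ quasi-isomorphisms, and the tree formula for the transfer morphism.

The most direct later route I know is Bandiera's [B1, B2]. There is an account of it in [BC, §§3–4]. It extends to $L_\infty$ coefficients, and it rests on:

- the formal Kuranishi theorem, which describes Maurer–Cartan sets under transfer;
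- Getzler's theorems that his subcomplex $\gamma_\bullet\subset\mathrm{MC}_\bullet$ is homotopy equivalent to $\mathrm{MC}_\bullet$, and is the nerve of a groupoid in the non-negatively graded case [G];
- the identification of horn filling in $\gamma_\bullet$ with the Baker–Campbell–Hausdorff product.

Direct proofs of descent for the Thom–Whitney algebra itself, under weaker hypotheses than Hinich's, are given in [FIM] for isomorphism classes and in [ILM] for groupoids. To reach Theorem A from them, one must still pass through the transfer.

### 1.3 What is new

We prove a stronger statement without using any of these results.

**Theorem B.** *Let $T$ assign to every semicosimplicial Lie algebra $\mathfrak g$ an $L_\infty$-structure $T(\mathfrak g)$ on $C(\mathfrak g)$ such that:*

- **(T1)** *every morphism $\mathfrak g\to\mathfrak g'$ induces a strict map $T(\mathfrak g)\to T(\mathfrak g')$;*
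- **(T2)** *$\ell_1=\delta$, and $\ell_2(a,b)=[a,b]$ for $a,b\in\mathfrak g_0$;*
- **(T3)** *$T(\mathfrak g\otimes\mathfrak m)=T(\mathfrak g)\otimes\mathfrak m$ for every $A$.*

*Then Theorem A holds with $T$ in place of $\widetilde{\mathrm{Tot}}$.*

Condition (T3) in fact follows from (T1), as shown in the final remark.

The new argument is in Section 4. Naturality reduces the theorem to cochains on an interval and on a triangle. It also forces the higher brackets to vanish on cochains with values in a line. On the interval, such cochains determine the action of the gauge group. On the triangle, this action moves every 1-cochain to such a cochain.

Section 3 constructs the action by standard methods, for which I claim no novelty. Lemma 1 is classical, and Lemma 2 uses Kuranishi's fixed-point argument as in [G, Lemma 4.6]. Both are proved in full. The only background needed for Theorem B is identity (1), the Poincaré lemma, and the exponential group of a nilpotent Lie algebra with its gauge action on connections.

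A related uniqueness phenomenon is known. Buijs, Félix, Murillo and Tanré [BFMT] show by acyclicity arguments that the Lawrence–Sullivan dg Lie model of the interval [LS] is unique, and that compatible models of all simplices are unique up to isomorphism. Their model of the triangle involves the Baker–Campbell–Hausdorff product. We do not use these models.

## 2. Theorem B implies Theorem A

We need only the shape of the definition of $\widetilde{\mathrm{Tot}}$ [FMM, CG]. The Thom–Whitney dg Lie algebra $W(\mathfrak g)$ has, in degree $p$, the families $w=(w_n)\in\prod_n\Omega_n^p\otimes\mathfrak g_n$ such that $(f^*\otimes1)w_n=(1\otimes f_*)w_m$ for all $f:[m]\to[n]$. Dupont's contraction [D] of $W(\mathfrak g)$ onto $C(\mathfrak g)$ consists of three maps. For $w$ of degree $p$ and $u\in\mathfrak g_p$, they are
$$I(w)=\int_{\Delta^p}w_p,\qquad E(u)_n=\sum_{f:[p]\to[n]}\omega_f\otimes f_*u,\qquad h(w)_n=(s_n\otimes1)w_n.$$
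The Whitney forms $\omega_f\in\Omega^p_n$ and the operators $s_n$ on $\Omega_n$ do not depend on $\mathfrak g$. For $p=n=0$ one has $\omega_f=1$.

By definition, $\widetilde{\mathrm{Tot}}(\mathfrak g)$ has $\ell_1=\delta$ and $\ell_2(u,u')=I[Eu,Eu']$. Each further $\ell_n$ is a fixed linear combination of composites of $I$, $E$, $h$ and the bracket of $W(\mathfrak g)$.

These four operations commute with morphisms $\mathfrak g\to\mathfrak g'$, which gives (T1). They commute with tensoring by the finite-dimensional algebra $\mathfrak m$, which gives (T3). For $a,b\in\mathfrak g_0$ we have $I[Ea,Eb]=[E(a)_0,E(b)_0]=[a,b]$, which gives (T2). So Theorem A is a special case of Theorem B.

## 3. Monodromy

In this section $L$ is a nilpotent $L_\infty$-algebra concentrated in degrees $\ge0$. We assume that $\mathfrak n=(L^0,\ell_2)$ is a Lie algebra and that the projection $L\to\mathfrak n$ is strict. We also write $F^r$ for $\Omega_k\otimes F^r$.

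An element of degree one in $\Omega_k\otimes L$ has the form
$$z=\alpha+x,\qquad \alpha\in\Omega^1_k\otimes\mathfrak n,\quad x\in\Omega_k^0\otimes L^1.$$
Call $\alpha$ its *connection*. By strictness, the component of $R(z)$ in $\Omega_k^2\otimes\mathfrak n$ is $d\alpha+\frac12[\alpha,\alpha]$. If this vanishes, we call $\alpha$ *flat*. In particular, every simplex of $\mathrm{MC}_\bullet(L)$ has a flat connection.

Let $P$ be radial integration from $v_0$, the operator of the Poincaré lemma on $\Omega_k$. It lowers form degree by one, preserves each $F^r$, and satisfies
$$dP+Pd=1-\mathrm{ev}_{v_0},\qquad \mathrm{ev}_{v_0}P=0.$$

The group $\exp(\Omega_k^0\otimes\mathfrak n)$ acts on flat connections by the usual gauge action $g\cdot\alpha=g\alpha g^{-1}-dg\,g^{-1}$. Explicitly,
$$e^u\cdot\alpha=\alpha+\sum_{j\ge0}\frac{(\operatorname{ad}u)^j}{(j+1)!}\bigl([u,\alpha]-du\bigr).$$
Constant $g$ fix $0$. If $u\in F^r$, then $e^u\cdot\alpha\equiv\alpha-du \pmod{F^{r+1}}$.

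**Lemma 1.** *Every flat connection equals $g\cdot0$ for a unique $g$ with $g(v_0)=1$.*

*Proof.* If $\alpha\in F^r$ is flat, then $d\alpha\in F^{r+1}$, so
$$e^{P\alpha}\cdot\alpha\equiv\alpha-dP\alpha=Pd\alpha\equiv0\pmod{F^{r+1}}.$$
Repeating this step carries $\alpha$ to $0$ by gauge transformations equal to $1$ at $v_0$.

For uniqueness, suppose $e^u\cdot0=0$ and $u(v_0)=0$. If $u\in F^r$, then $du\in F^{r+1}$, so $u=Pdu\in F^{r+1}$. Hence $u=0$. ∎

Define the *holonomy* of an edge $\gamma$ with connection $g\cdot0$ by
$$\operatorname{hol}\gamma=g(v_1)g(v_0)^{-1}\in\exp\mathfrak n.$$
This does not depend on the choice of $g$, since Lemma 1 determines $g$ up to a constant factor on the right.

**Lemma 2.** *For each flat connection $\alpha$ on the $k$-simplex and each $x_0\in\mathrm{MC}(L)$, exactly one $k$-simplex of $\mathrm{MC}_\bullet(L)$ has connection $\alpha$ and initial vertex $x_0$.*

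*Proof.* Let $x\in\Omega_k^0\otimes L^1$ and $z=\alpha+x$. Since $\alpha$ is flat, $R=R(z)$ has components only in form degrees $0$ and $1$. The latter is $dx+V(x)$, where
$$V(x)=\sum_{n\ge0}\frac1{n!}\,\ell_{n+1}(x,\dots,x,\alpha).$$
So the two necessary conditions $x(v_0)=x_0$ and $PR=0$ are together equivalent to
$$x=x_0-PV(x). \tag{4}$$
If $x\equiv x'\pmod{F^r}$, then $V(x)\equiv V(x')\pmod{F^{r+1}}$. Hence (4) has exactly one solution, obtained by finitely many iterations.

It remains to show that this solution has $R=0$. We have $PR=0$, and $\mathrm{ev}_{v_0}R=0$ because $x_0\in\mathrm{MC}(L)$. Hence $R=PdR$. If $R\in F^r$, then (1) gives $dR\equiv-\ell_1R\pmod{F^{r+1}}$, and therefore
$$R\equiv-P\ell_1R\equiv(P\ell_1)^2R=0\pmod{F^{r+1}}.$$
The last equality holds because $P\ell_1$ lowers form degree by one. By induction on $r$, $R=0$. ∎

**Proposition 3.** *There is an action $*$ of $\exp\mathfrak n$ on $\mathrm{MC}(L)$ such that every edge with source $x$ and holonomy $g$ has target $g*x$. Holonomy induces an isomorphism from $\pi_{\le1}\mathrm{MC}_\bullet(L)$ to the action groupoid, equal to the identity on objects. A strict map $\phi$ between two such algebras satisfies $\phi(e^a*x)=e^{\phi(a)}*\phi(x)$.*

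*Proof.* Let $\gamma_{01}$ and $\gamma_{02}$ be edges with the same source $x$, and let $\gamma_{12}$ start at the target of $\gamma_{01}$. We claim that they are the edges of a 2-simplex if and only if
$$\operatorname{hol}\gamma_{02}=\operatorname{hol}\gamma_{12}\,\operatorname{hol}\gamma_{01}. \tag{5}$$

A 2-simplex with connection $g\cdot0$ has $\operatorname{hol}\gamma_{ij}=g(v_j)g(v_i)^{-1}$, so (5) is necessary.

Conversely, assume (5). Write the connection of $\gamma_{ij}$ as $g_{ij}(t)\cdot0$ with $g_{ij}(0)=1$. The element $g_{02}(t)\bigl(g_{12}(t)g_{01}(t)\bigr)^{-1}$ equals $1$ at $t=0$ and $t=1$. It is therefore $e^{t(1-t)q(t)}$ for some $q\in\mathfrak n[t]$. On the triangle put
$$g=e^{t_0t_2\,q(t_2)}\;g_{12}(t_2)\;g_{01}(t_1+t_2).$$
Its restrictions to the edges $01$, $02$ and $12$ are $g_{01}(t)$, $g_{02}(t)$ and $g_{12}(t)g_{01}(1)$. So $g\cdot0$ restricts to the three given connections. Take the 2-simplex with connection $g\cdot 0$ and initial vertex $x$. By uniqueness in Lemma 2, its edges $01$ and $02$ are $\gamma_{01}$ and $\gamma_{02}$. Its edge $12$ then has the same source and connection as $\gamma_{12}$, so it equals $\gamma_{12}$. This proves the claim.

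Taking $\gamma_{12}$ constant shows that two edges with the same source $x$ and the same holonomy $g$ have the same target and the same class in $\pi_{\le1}$. Call these $g*x$ and $[x,g]$. Every pair $(x,e^a)$ occurs, by Lemma 2 applied to $e^{ta}\cdot0=-a\,dt$. Constant edges give $1*x=x$, and the claim gives
$$(g'g)*x=g'*(g*x),\qquad [x,g'g]=[g*x,g']\circ[x,g].$$
So $*$ is an action, and $(x,g)\mapsto[x,g]$ is a functor from the action groupoid. By (5), holonomy defines a functor in the other direction, and the two are inverse.

Finally, a strict map $\phi$ sends an edge with connection $-a\,dt$ to an edge with connection $-\phi(a)\,dt$. This gives the last assertion. ∎

## 4. Proof of Theorem B

### Two consequences of naturality

For a Lie algebra $\mathfrak h$, let $\mathfrak h^{[n]}$ be the semicosimplicial Lie algebra of $\mathfrak h$-valued cochains on the $n$-simplex:
$$\mathfrak h^{[n]}_p=\prod_{f:[p]\to[n]}\mathfrak h,\qquad (\varphi_*c)_f=c_{f\varphi}.$$
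Here $f$ runs over increasing injections, and the bracket is componentwise. For every $\mathfrak g$ there is a morphism
$$r_n:\mathfrak g\to(\mathfrak g_n)^{[n]},\qquad r_n(u)=(f_*u)_f.$$
By (T1):

**(a)** *The map $r_n:T(\mathfrak g)\to T\bigl((\mathfrak g_n)^{[n]}\bigr)$ is strict, and it is the identity in degree $n$.*

If $\mathfrak g$ is abelian, multiplication by $2$ is an endomorphism of $\mathfrak g$. Then (T1) gives $2^j\ell_j=2\ell_j$, so $\ell_j=0$ for $j\ge2$. Applying this to the abelian subobject $(\mathbb Ky)^{[n]}\subset\mathfrak h^{[n]}$, and (T1) to its inclusion, gives:

**(b)** *In $T(\mathfrak h^{[n]})$, all $\ell_j$ with $j\ge2$ vanish on cochains with values in a fixed line $\mathbb Ky\subset\mathfrak h$.*

From now on, write $\mathfrak g$ for $\mathfrak g\otimes\mathfrak m$. By (T3), $T(\mathfrak g)$ is the nilpotent $L_\infty$-algebra of the theorem. By (T2), $T\bigl((\mathfrak g_0)^{[0]}\bigr)$ is the Lie algebra $\mathfrak g_0$, and by (a) the projection $r_0$ onto it is strict. So Proposition 3 applies to $T(\mathfrak g)$. It also applies to each $T\bigl((\mathfrak g_n)^{[n]}\bigr)$, since $(\mathfrak g_n)^{[n]}$ is again a semicosimplicial Lie algebra tensored with $\mathfrak m$.

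It remains to identify the action with (3) and the Maurer–Cartan equation with (2).

### The interval determines the action

Let $\mathfrak h=\mathfrak g_1$ and $H=\exp\mathfrak h$. The complex underlying $T(\mathfrak h^{[1]})$ is
$$\mathfrak h\times\mathfrak h\to\mathfrak h,\qquad\delta(a_0,a_1)=a_1-a_0.$$
It vanishes in degree two, so every element of $\mathfrak h$ is Maurer–Cartan. Thus $H\times H$ acts on $\mathfrak h$.

For $y\in\mathfrak h$, let $a$ be $(y,y)$ or $(y,0)$, and put
$$z=-(d+\ell_1)(ta)=-a\,dt-t\,\delta a.$$
By (b), $R(z)=(d+\ell_1)z=0$. So $z$ is an edge from $0$ to $-\delta a$ with holonomy $e^a$. Hence
$$(e^y,e^y)*0=0,\qquad(e^y,1)*0=y.$$
These two identities determine the whole action:
$$(g_0,g_1)*x=(g_0e^x,g_1)*0=(g_0e^xg_1^{-1},1)*\bigl((g_1,g_1)*0\bigr)=\log(g_0e^xg_1^{-1}).$$

The strict map $r_1$ is the identity in degree one and sends $a\in\mathfrak g_0$ to $(\partial_1a,\partial_0a)$. By the last assertion of Proposition 3,
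$$e^a*x=\log\bigl(e^{\partial_1a}e^xe^{-\partial_0a}\bigr)\qquad\text{for all }a\in\mathfrak g_0,\ x\in\mathrm{MC}(T(\mathfrak g)). \tag{6}$$
This is (3).

### The triangle determines the equation

Now let $\mathfrak h=\mathfrak g_2$ and $H=\exp\mathfrak h$. The curvature of $x\in\mathfrak g_1$ lies in degree two, where $r_2$ is the identity. So $x$ is Maurer–Cartan if and only if
$$r_2x=(x_{01},x_{02},x_{12})=(\partial_2x,\partial_1x,\partial_0x)$$
is Maurer–Cartan in $T(\mathfrak h^{[2]})$.

The group $H^3$ acts on *all* 1-cochains of the triangle by $e^{x_{ij}}\mapsto g_ie^{x_{ij}}g_j^{-1}$. By (6), applied to $\mathfrak h^{[2]}$ in place of $\mathfrak g$, this action preserves the Maurer–Cartan set, and hence also its complement. The element
$$(g_0,g_1,g_2)=(e^{x_{12}}e^{-x_{02}},\,1,\,e^{x_{12}})$$
carries $r_2x$ to $(y,0,0)$, where
$$e^y=e^{x_{12}}e^{-x_{02}}e^{x_{01}}=e^{\partial_0x}e^{-\partial_1x}e^{\partial_2x}.$$
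By (b), the curvature of $(y,0,0)$ is $\delta(y,0,0)=y$. So $x$ is Maurer–Cartan if and only if $y=0$. This is (2).

### Conclusion

The action groupoid of Proposition 3 is therefore equal to the descent groupoid. The isomorphism of that proposition is the identity on objects and sends an edge to its holonomy. It thus commutes with the strict maps induced by morphisms of semicosimplicial Lie algebras and of Artin algebras. This proves Theorem B, and with it Theorem A. ∎

**Remark: (T1) implies (T3).** This is not needed for Theorem A. Fix degrees $p_1,\dots,p_n$. Let $\mathfrak f_q$ be the free Lie algebra on the symbols $(f,i)$, for $1\le i\le n$ and $f:[p_i]\to[q]$, and set $\varphi_*(f,i)=(\varphi f,i)$. Put $e_i=(\mathrm{id},i)$.

Any elements $u_i\in\mathfrak g_{p_i}$ are the images of the $e_i$ under a unique morphism $\mathfrak f\to\mathfrak g$. By (T1), $\ell_n(u_1,\dots,u_n)$ is the fixed Lie polynomial $Q=\ell_n(e_1,\dots,e_n)$ evaluated at the elements $f_*u_i$. Applying (T1) to the endomorphism that doubles $e_i$ shows that each monomial of $Q$ contains exactly one symbol of the form $(f,i)$, for each $i$. Hence, for $m_i\in\mathfrak m$,
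$$\ell_n(u_1\otimes m_1,\dots,u_n\otimes m_n)=\ell_n(u_1,\dots,u_n)\otimes m_1\cdots m_n,$$
which is (T3).
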